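\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\operatorname{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
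\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Summable densities and integer dilations]{Summable densities in Erd\H os's integer dilation approximation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal A\subset[1,\infty)$ satisfy $|n\alpha-\beta|\geqslant1$ for all distinct $\alpha,\beta\in\mathcal A$ and all positive integers $n$. Koukoulopoulos, Lamzouri and Lichtman proved that $\Delta(x)=\frac1{\log x}\sum_{\alpha\in\mathcal A\cap[1,x]}\frac1\alpha$ tends to zero. We prove that $\sum_j\Delta(x_j)$ is bounded by an absolute constant whenever $(x_j)$ grows faster than a fixed rate, which is independent of $\mathcal A$. This is sharp: up to a constant factor, summability is the only constraint on the numbers $\Delta(x_j)$. We also construct such sets in $[2,x]$ with $\sum 1/(\alpha\log\alpha)\gg\log\log\log x$, and we extend the Davenport--Erd\H os theorem on divisibility chains to real numbers.
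\end{abstract}

\maketitle

\section{Introduction}

How large can a set of real numbers be if none of its elements is close to an integer multiple of another? To make this precise, let us call $\CA\subset[1,\infty)$ \emph{separated} if
\[
|n\alpha-\beta|\ge1\quad\text{for all distinct $\alpha,\beta\in\CA$ and all $n\in\N$}.
\]
The constant $1$ is a normalization, since we are free to dilate $\CA$. We measure size by
\[
\Delta_\CA(x):=\frac1{\log x}\sum_{\alpha\in\CA\cap[1,x]}\frac1\alpha .
\]

A set of integers is separated exactly when it is \emph{primitive}, meaning that no element divides another. For such sets, Erd\H os \cite{Er35} showed that $\sum_{\alpha\ge2}1/(\alpha\log\alpha)$ converges, and Behrend \cite{Be} showed that $\Delta_\CA(x)\ll(\log\log x)^{-1/2}$. Ahlswede, Khachatrian and S\'ark\"ozy \cite{AKS} extended the latter bound to
\begin{equation}\label{eq:AKS}
\sum_{h\in\CA\cap[Y,KY]}\frac1h\ll\frac{\log K}{\sqrt{\log\log K}}\qquad(Y\ge1,\ K\ge3).
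\end{equation}

In 1948, Erd\H os \cite{Er48} asked whether his series converges for every separated set of real numbers, and whether at least
\begin{equation}\label{eq:KLL}
\lim_{x\to\infty}\Delta_\CA(x)=0 .
\end{equation}
Haight \cite{Ha} proved \eqref{eq:KLL} when all ratios of distinct elements are irrational. Koukoulopoulos, Lamzouri and Lichtman \cite{KLL} proved it in general, by an argument which gives no rate and works with scales depending on $\CA$. The question of convergence is listed as open in \cite{ABL}.

In this paper, we determine how large $\Delta_\CA$ can be along a rapidly growing sequence of scales.

\begin{maintheorem}\label{thm:main}
There are an absolute constant $C$ and a function $\Phi:[2,\infty)\to[2,\infty)$ with the following property. If $x_1\ge2$ and $x_{j+1}\ge\Phi(x_j)$ for all $j$, then every separated set $\CA$ satisfies
\[
\sum_{j\ge1}\Delta_\CA(x_j)\le C .
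\]
\end{maintheorem}

\begin{rem*}
It is essential that $\Phi$ does not depend on $\CA$. The theorem contains \eqref{eq:KLL}, since a set violating \eqref{eq:KLL} has $\Delta_\CA(x_j)\gg1$ along sequences that grow as fast as we like. It also shows that Erd\H os's series, restricted to $\bigcup_j[\sqrt{x_j},x_j]$, is at most $2C$. The form of the statement is suggested by the work of Erd\H os, S\'ark\"ozy and Szemer\'edi \cite{ESS} on Behrend's bound for infinite primitive sets.
\end{rem*}

Apart from the value of $C$, nothing more can be said about the numbers $\Delta_\CA(x_j)$.

\begin{maintheorem}\label{thm:converse}
There is an absolute constant $c>0$ such that the following holds. Let $x_1\ge1/c$ and $x_{j+1}\ge x_j^3$ for all $j$, and let $\eta_j\ge0$ satisfy $\sum_j\eta_j\le c$. Then some separated set $\CA$ has $\Delta_\CA(x_j)\ge\eta_j$ for all $j$.
\end{maintheorem}

Theorem \ref{thm:main} is false with $\Phi(x)=x^2$. Indeed, Erd\H os's series can diverge, and it can do so at the following rate.

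\begin{maintheorem}\label{thm:logloglog}
For every large $x$ there is a separated set $\CA\subset[\exp\sqrt{\log x},x]$ with
\[
\sum_{\alpha\in\CA}\frac1{\alpha\log\alpha}\gg\log\log\log x .
\]
Moreover, if $\psi(x)\to0$, then there is a separated set $\CA\subset[3,\infty)$ with $\sum_{\alpha\in\CA,\,\alpha\le x}1/(\alpha\log\alpha)\ge\psi(x)\log\log\log x$ for arbitrarily large $x$.
\end{maintheorem}

Our method also replaces the pair $(\alpha,\beta)$ found in \cite{KLL} by an infinite chain. For sets of integers, this is the theorem of Davenport and Erd\H os \cite{DE}.

\begin{maintheorem}\label{thm:chain}
Let $\CA\subset[1,\infty)$ have gaps bounded away from $0$, and assume that $\limsup_{x\to\infty}\Delta_\CA(x)>0$. Given $\eps_1,\eps_2,\ldots>0$, there are $\alpha_1<\alpha_2<\cdots$ in $\CA$ and $n_{ij}\in\N$ such that $|n_{ij}\alpha_i-\alpha_j|<\eps_i$ for all $i<j$.
\end{maintheorem}

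Two things are left undone. We do not give $\Phi$ explicitly. We also do not determine the maximal order of the partial sums of Erd\H os's series: we expect Theorem \ref{thm:logloglog} to be sharp, but we have not proved this.

\subsection{Notation}
We write $\e(y)=e^{2\pi iy}$ and $\|y\|=\operatorname{dist}(y,\Z)$, and $\Omega(n)$ counts prime factors with multiplicity. We put $P(z)=\prod_{p\le z}p$ and $V(z)=\prod_{p\le z}(1-1/p)$.

A set of positive reals is \emph{primitive} if no ratio of distinct elements is an integer, and \emph{$c$-spaced} if its gaps are at least $c$. For a finite set $\CB$, we let $\lambda(\CB)=\sum_{\beta\in\CB}1/\beta$. A \emph{random element} of $\CB$ equals $\beta$ with probability $1/(\beta\lambda(\CB))$.

We let $\M(f)=\lim_{T\to\infty}\frac1T\int_0^Tf$. This mean exists for all functions we consider, since they are polynomials in periodic Riemann integrable functions. Lastly, for finite $\CB$ we set
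\[
\CU(\CB)=\{t\in\R:\operatorname{dist}(t,\beta\Z)\ge\tfrac12\text{ for all }\beta\in\CB\},\qquad\delta(\CB)=\M(\one_{\CU(\CB)}).
\]

\subsection{Ideas behind the proof}
As in \cite{Ha,KLL}, we cover the line by neighborhoods of multiples of $\CA$, and later elements of $\CA$ must avoid the covered part. Following \cite{Er35,KLL}, we only use multipliers free of small primes. Suppose that the elements up to $x_j$ leave a set of density $\delta$ uncovered. Then $\eta=\Delta_\CA(x_{j+1})\ll\delta$. If the next scale covers a proportion $\eta$ of what remains, we only get $\sum_{j\le J}\Delta_\CA(x_j)\ll\log J$. We show that it covers a proportion $\gg\eta\log^2(2/\delta)$, and this gives convergence.

There are three steps. First, the uncovered set has to be controlled near $x_{j+1}$, uniformly in $\CA$, and not just at infinity. We do this by perturbing $\CA$ so that its approximate linear relations become exact. Second, a set confined to the uncovered region is thin along every dilate of the primes, and a random walk shows that it then has unusually many distinct multiples. Third, the overlaps between these multiples must not concentrate on the uncovered set. Such concentration would produce many relations $\xi=h/\alpha+h'/\beta$ with $\xi$ fixed, and we show that primitivity rules these out.

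We do not use the GCD graphs of \cite{KLL}. Their place is taken by a theorem of Green and Walker \cite{GW}, which grew out of the work of Koukoulopoulos and Maynard \cite{KM}.

\section{Strategy and main ingredients of the proof of Theorem \ref{thm:main}}

\subsection{Sifted multiples}
Let $0<r\le1/2$ and $z\ge2$. For $\alpha\ge2r$, define
\[
f_\alpha(t)=\sum_{n\in\Z,\ (n,P(z))=1}\one_{|t-n\alpha|<r},\qquad\kappa(\alpha)=\M(f_\alpha)=\frac{2rV(z)}\alpha .
\]
We write $F_\CB=\sum_{\beta\in\CB}f_\beta$ and $\kappa(\CB)=\M(F_\CB)$. The coefficient $\hat f_\alpha(\sigma)=\M(f_\alpha(t)\e(-\sigma t))$ vanishes unless $\alpha\sigma$ is a rational number whose denominator $q$ divides $P(z)$. In that case, evaluating a Ramanujan sum gives
\begin{equation}\label{eq:fourier}
|\hat f_\alpha(\sigma)|\le\frac{\kappa(\alpha)}{\phi(q)}\min\Big(1,\frac1{r|\sigma|}\Big).
\end{equation}

\begin{dfn}[Weights and resonance]
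An \emph{$H$-weight} is a trigonometric polynomial $\Psi(t)=\sum_\xi c_\xi\e(\xi t)$ with $0\le\Psi\le1$ and with at most $H$ frequencies $\xi$, all in $[-H,H]$. A number $\beta$ is \emph{$Q$-resonant} if $q\xi\beta\in\Z$ for some positive integer $q\le Q$ and some frequency $\xi\ne0$.
\end{dfn}

Let $\CB^*$ be the set of $Q$-resonant elements of $\CB$. Since $|c_\xi|\le1$ and $\phi(q)\gg\sqrt q$, we have
\begin{equation}\label{eq:first}
\M(\Psi F_\CB)=\M(\Psi)\kappa(\CB)+O\big(HQ^{-1/2}\kappa(\CB)+H\kappa(\CB^*)\big).
\end{equation}
If $\CB\subset[1,x]$ is primitive, then \eqref{eq:AKS}, applied to the integers $|q\xi\beta|$, gives
\begin{equation}\label{eq:res}
\lambda(\CB^*)\ll_{H,Q}\log x/\sqrt{\log\log x}.
\end{equation}

Next, we recall the \emph{bracket} of \cite{KLL}. If $\alpha/\beta=a/b$ in lowest terms, then $[\alpha,\beta]=a/\alpha=b/\beta$. If $\alpha/\beta$ is irrational, then $[\alpha,\beta]=\infty$. Thus the bracket is the least $\sigma>0$ with $\alpha\sigma,\beta\sigma\in\Z$. We define the correlation $C_\Psi(\alpha,\beta)$ by
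\begin{equation}\label{eq:Cdef}
\kappa(\alpha)\kappa(\beta)C_\Psi(\alpha,\beta)=\M\Big(\Psi(t)\sum_{\substack{(mn,P(z))=1\\ m\alpha\ne n\beta}}\one_{|t-m\alpha|<r}\one_{|t-n\beta|<r}\Big).
\end{equation}
If $\alpha\ne\beta$, then terms with $m\alpha=n\beta$ exist only when $\max(a,b)>z$, and their mean is at most $2rV(z)/(b\alpha)$. Hence, for $z=x^4$ and $\alpha,\beta\le x^3$,
\begin{equation}\label{eq:second}
\M(\Psi f_\alpha f_\beta)\le\one_{\alpha=\beta}\,\M(\Psi f_\alpha)+\kappa(\alpha)\kappa(\beta)\Big(C_\Psi(\alpha,\beta)+O\Big(\frac{\log x}{rx}\Big)\Big).
\end{equation}

\subsection{Three key propositions}
\begin{dfn}[Linked numbers]
We say that $\alpha$ is \emph{$(\xi,Q)$-linked} to $\beta$ if there is a real $\sigma$ with $0<|\sigma|\le Q$, $\alpha\sigma\in\Z$ and $\beta(\xi-\sigma)\in\Z$. For $\xi=0$, this means that $[\alpha,\beta]\le Q$.
\end{dfn}

\begin{proposition}[Correlations]\label{prop:corr}
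Given $r,H$ and $\eps,\eta>0$, there is $Q$ with the following property. Let $x\ge1/r$ and $z\ge2$, and let $\Psi$ be an $H$-weight. Let $\alpha,\beta$ be independent random elements of finite sets $\CB_1,\CB_2\subset[2r,x^3]$ with $\lambda(\CB_i)\ge\eta\log x$. Then, for every event $\CE$,
\[
\E\big(C_\Psi(\alpha,\beta)\one_\CE\big)\le\M(\Psi)\P(\CE)+\eps+Q\,\P(\CX).
\]
Here $\CX$ is the event that $\beta$ is $Q$-resonant, or that $\alpha$ is $(q\xi,Q)$-linked to $\beta$ for some positive integer $q\le Q$ and some $\xi$ which is zero or a frequency of $\Psi$.
\end{proposition}

\begin{proposition}[Linked pairs are rare]\label{prop:linked}
Fix $Q\ge1$ and $\eta>0$. Let $|\xi|\le Q$, and let $\CB\subset[1,x]$ be primitive and $1$-spaced with $\lambda(\CB)\ge\eta\log x$. If $\alpha,\beta$ are independent random elements of $\CB$, then $\alpha$ is $(\xi,Q)$-linked to $\beta$ with probability $o(1)$ as $x\to\infty$, uniformly in $\xi$ and $\CB$.
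\end{proposition}

\begin{proposition}[Thin sets have many multiples]\label{prop:thin}
Let $D\ge3$ be an integer and let $x$ be large in terms of $D$. Let $\CP$ be the set of primes in $(x^{1/D},x]$, let $S=\lambda(\CP)$, and let $\CQ=\{pp':p,p'\in\CP\}$. If $\CB$ is a set of at most $x$ positive reals such that
\begin{equation}\label{eq:thin}
\sum_{p\in\CP,\ \gamma p\in\CB}\frac1p\le\frac S{600D^2}\quad\text{for all }\gamma>0,
\end{equation}
then the product set $\CB\CQ$ satisfies $\lambda(\CB\CQ)\ge S^2\lambda(\CB)/4$.
\end{proposition}

\subsection{Reduction to a density decrement}
We replace $\CA$ by $2\CA$ and $x_j$ by $2x_j$, and we drop a bounded number of scales. We may thus assume that $|n\alpha-\beta|\ge2$ for distinct $\alpha,\beta\in\CA$, that $x_1$ exceeds a large absolute constant, and that $x_{j+1}\ge x_j^2$.

Put $\eta_j=\Delta_\CA(x_j)$. Let $\mathscr C_k$ be the family of sets $\CC\subset[1,x_k]$ such that $\Delta_\CC(x_j)\ge\eta_j$ for all $j\le k$, and
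\[
|n\alpha-\beta|\ge2-1/k\quad\text{for all distinct $\alpha,\beta\in\CC$ and all $n\in\N$}.
\]
This family contains $\CA\cap[1,x_k]$. Let $\delta_k=\sup_{\CC\in\mathscr C_k}\delta(\CC)$, so that $\delta_{k+1}\le\delta_k$.

\begin{proposition}[Density decrement]\label{prop:dec}
Assume that $\eta_{k+1}\ge1/x_k$, and that $x_{k+1}$ is large in terms of $x_k$ alone. Then, with absolute constants,
\[
\eta_{k+1}\ll\delta_k\quad\text{and}\quad\delta_k-\delta_{k+1}\gg\delta_k\eta_{k+1}\log^2(2/\delta_k).
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
We choose $\Phi$ so that the proposition applies. The terms with $\eta_{k+1}<1/x_k$ have bounded sum. Among the others, consider those with $2^{-l-1}<\delta_k\le2^{-l}$. The last of them is $O(2^{-l})$ by the first estimate, and the rest have sum $O((l+1)^{-2})$ by the second. Summing over $l\ge0$ completes the proof.
\end{proof}

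We deduce Proposition \ref{prop:dec} from the three key propositions in Section \ref{sec:dec}, and we prove those in Sections \ref{sec:gw}--\ref{sec:thin}. The last two sections contain the proofs of the other theorems.

\section{Proof of the density decrement}\label{sec:dec}

Write $X=x_k$, $x=x_{k+1}$ and $\eta=\eta_{k+1}$, and note that $k+1\le X$. Let $\CC\in\mathscr C_{k+1}$, and let $\CC_0=\CC\cap[1,X]=\{\alpha_1,\dots,\alpha_s\}\in\mathscr C_k$. In this section, $o(1)$ refers to $x\to\infty$ with $X$ fixed, uniformly in all other data. Since $\eta\ge1/X$, the set $\CC$ has an element beyond $X$, and this forces $\alpha_i\ge2$ for all $i$.

\subsection{The uncovered set at finite height}
Let $\psi_i$ be the Fej\'er mean of order $\lfloor X^6\rfloor$ of the indicator of $\{y\in\R/\Z:\|y\|\ge1/(2\alpha_i)\}$. Put
\[
\Psi(t)=\prod_{i\le s}\psi_i(t/\alpha_i)=\sum_{\mathbf h}c_{\mathbf h}\e(\xi_{\mathbf h}t),\qquad\xi_{\mathbf h}=\sum_{i\le s}\frac{h_i}{\alpha_i},\quad|h_i|\le X^6.
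\]
There are at most $H=\exp(X^2)$ terms, $|c_{\mathbf h}|\le1$, and $\Psi$ is an $H$-weight. Each $\psi_i$ is within $O(X^{-6}\log X)$ of its indicator in $L^1$. It equals $1-O(X^{-5})$ when $\|y\|\ge3/(4\alpha_i)$. Therefore
\begin{gather}
\M\big(|\Psi-\one_{\CU(\CC_0)}|\big)\le X^{-4},\label{eq:approx}\\
\Psi(t)\ge\tfrac12\quad\text{if $|t-\beta|\le\tfrac14$ for some $\beta\in\CC\setminus\CC_0$}.\label{eq:major}
\end{gather}
Let $M=H^3$. We call $T\ge1$ \emph{regular} if no $|\xi_{\mathbf h}|$ lies in $[1/(MT),M/T]$, and we set $\Psi_T=\sum_{|\xi_{\mathbf h}|\le1/T}c_{\mathbf h}$. The irregular $T$ lie in $O_X(1)$ dyadic intervals.

\begin{lemma}\label{lem:freeze}
If $T$ is regular, then $\Psi_T\le\delta_k+X^{-3}$.
\end{lemma}

\begin{proof}
Take a maximal linearly independent family among the $\mathbf h$ with $|\xi_{\mathbf h}|<1/(MT)$. By Cramer's rule, we may change each coordinate of $(1/\alpha_i)_i$ by at most $X^{7X}/(MT)\le H/(MT)$ so as to make the vector orthogonal to this family. It is then orthogonal to all $\mathbf h$ with $|\xi_{\mathbf h}|<1/(MT)$. It is not orthogonal to any $\mathbf h$ with $|\xi_{\mathbf h}|>M/T$.

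Multiply the new vector by $1+X^{-10}$, and call the result $(1/\tilde\alpha_i)_i$. Then $(1-2X^{-10})\alpha_i\le\tilde\alpha_i\le\alpha_i$. For $n\le2X$, the numbers $n\alpha_i-\alpha_j$ have moved by at most $6X^{-8}<1/k-1/(k+1)$. For larger $n$, we have $n\tilde\alpha_i-\tilde\alpha_j\ge X$. So $\tilde\CC=\{\tilde\alpha_1,\dots,\tilde\alpha_s\}$ belongs to $\mathscr C_k$, and
\[
\Psi_T=\M\Big(\prod_i\psi_i(t/\tilde\alpha_i)\Big)\le\delta(\tilde\CC)+X^{-3}\le\delta_k+X^{-3}.\qedhere
\]
\end{proof}

For every real $\xi$, we have $\int_1^{2x}\e(\xi t)\,dt/t=\int_1^{2x}\one_{|\xi|\le1/t}\,dt/t+O(1)$. Hence \eqref{eq:major} and Lemma \ref{lem:freeze} give
\[
\lambda(\CC\setminus\CC_0)\ll\int_1^{2x}\Psi(t)\frac{dt}t\le(\delta_k+X^{-3})\log x+O_X(1).
\]
It follows that $1/X\le\eta\le\Delta_\CC(x)\ll\delta_k$. This proves the first assertion of Proposition \ref{prop:dec}.

\subsection{Removing nearly resonant elements}
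Let $K$ be large in terms of $X$. Let $\CZ$ be the set of $\beta\in\CC$ such that $|\zeta\beta-h|\le K^{-3}$ for some $h\in\N$ and some $\zeta=q|\xi_{\mathbf h}|$ with $1\le q\le M$. There are $O_X(1)$ values of $\zeta$, each of size $O_X(1)$. Fix one of them, and note that $1/\beta\le2\zeta/h$.

If $\zeta<1/K$, then each $h$ comes from at most $2K^{-3}/\zeta+1$ elements $\beta$. These contribute $O(\log x/K)$ to $\lambda(\CZ)$ in total. If $\zeta\ge1/K$, then $h'=nh$ with $n\le K$ implies $|n\beta-\beta'|\le(K+1)K^{-2}<1$. So $\beta\mapsto h$ is injective, and the values of $h$ in any interval $[Y,KY]$ form a primitive set. By \eqref{eq:AKS}, we conclude that $\lambda(\CZ)\ll_X\log x/\sqrt{\log\log K}$ for large $x$.

We may thus fix $K=K(X)$ so that $\CB=\CC\setminus(\CC_0\cup\CZ)$ satisfies
\[
\lambda(\CB)=\theta\log x\quad\text{with}\quad\eta/2\le\theta\ll\delta_k .
\]

\begin{lemma}\label{lem:primes}
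For $3\le D\le X$ and all $\gamma>0$, we have $\sum_{x^{1/D}<p\le x,\ \gamma p\in\CB}1/p\ll\delta_k\log D$.
\end{lemma}

\begin{proof}
We use the following standard consequence of Vinogradov's bound and the Siegel--Walfisz theorem \cite[Chapters 25 and 26]{Da}. If $Y$ is large in terms of $M$, and $\|q\vartheta\|>M/Y$ for all $1\le q\le M$, then
\begin{equation}\label{eq:vino}
\sum_{Y<n\le2Y}\Lambda(n)\e(n\vartheta)\ll Y/\sqrt M .
\end{equation}

Split the primes into dyadic intervals $(Y,2Y]$, and keep only those containing a prime $p$ with $\gamma p\in\CB$. For these, $T=\gamma Y\ge1$. Discard the intervals for which $T$ is irregular, or for which $K^{-3}/2\le Y\|q\gamma\xi_{\mathbf h}\|\le M$ for some $\mathbf h$ and some $q\le M$. There are $O_X(1)$ of them, so they contribute $o(1)$.

Consider one of the remaining intervals. If $|\xi_{\mathbf h}|>M/T$, then $Y\|q\gamma\xi_{\mathbf h}\|<K^{-3}/2$ is impossible, since it would put $\gamma p$ in $\CZ$. So \eqref{eq:vino} applies with $\vartheta=\gamma\xi_{\mathbf h}$. For every other $\mathbf h$, we have $\e(\xi_{\mathbf h}\gamma n)=1+O(1/M)$ on the interval. Hence
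\[
\sum_{Y<n\le2Y}\Lambda(n)\Psi(\gamma n)=\Psi_T\sum_{Y<n\le2Y}\Lambda(n)+O(HY/\sqrt M)\ll\delta_kY .
\]
By \eqref{eq:major}, the interval contributes $O(\delta_k/\log Y)$. Summing over $Y$ proves the lemma.
\end{proof}

Let $\ell=\log(2/\delta_k)$ and $D=\lfloor c_1\delta_k^{-1/2}\rfloor$, where $c_1$ is a small absolute constant. If $D\ge3$, then Lemma \ref{lem:primes} gives \eqref{eq:thin}, and we take $\CQ$ as in Proposition \ref{prop:thin}. If $D<3$, we set instead $D=1$ and $\CQ=\{1\}$. In both cases, with $y=x^{1/D}$, all prime factors of elements of $\CQ$ lie in $(y,x]$, and
\[
\ell^2\theta\log x\ll\lambda(\CB\CQ)\ll_X\log x,\qquad D^2\theta\ll1 .
\]

\subsection{The second moment}
We may assume that $\delta(\CC_0)\ge\delta_k/2$. Otherwise $\delta_k-\delta(\CC)\ge\delta_k/2$, which suffices because $\eta\ell^2\ll\delta_k\ell^2\ll1$. Thus $\M(\Psi)\asymp\delta_k$. Take $r=1/2$, $z=x^4$ and $F=F_{\CB\CQ}$.

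No $\beta\in\CB$ is $M$-resonant. So if $u\in\CQ$ and $q\xi u\beta\in\Z$, with $q\le M$ and $\xi\ne0$ a frequency, then $u$ is divisible by a prime $p>y$ determined by $q\xi\beta$. Hence the $M$-resonant elements of $\CB\CQ$ have reciprocal sum $O_X(\lambda(\CB)/y)$. By \eqref{eq:first},
\[
m_1:=\M(\Psi F)\gg\delta_k\ell^2\theta .
\]

Next, we apply \eqref{eq:second} to all pairs in $\CB\CQ$. Fix a representation $\alpha=u\beta$ of each $\alpha\in\CB\CQ$. The map $(\alpha,n)\mapsto(\beta,un)$ is injective on $n$ coprime to $P(z)$, and $un$ is coprime to $P(y)$. So the terms \eqref{eq:Cdef} for $\CB\CQ$ with sieve level $z$ are among those for $\CB$ with sieve level $y$. Writing $C_\Psi$ for the correlation with level $y$, we obtain
\[
\M(\Psi F^2)\le m_1+o(1)+\big(V(y)\lambda(\CB)\big)^2\,\E\,C_\Psi(\beta,\beta'),
\]
where $\beta,\beta'$ are independent random elements of $\CB$. Apply Proposition \ref{prop:corr} with $\eps=X^{-4}$ and with $1/(2X)$ in place of $\eta$, so that $Q$ depends only on $X$. Proposition \ref{prop:linked} and \eqref{eq:res} give $\P(\CX)=o(1)$, and so $\E\,C_\Psi\ll\delta_k$. Therefore
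\[
\M(\Psi F^2)\ll m_1+D^2\theta^2\delta_k\ll m_1 .
\]
By the Cauchy--Schwarz inequality, $\M(\Psi\one_{F>0})\gg m_1$. Since $F$ vanishes on $\CU(\CC)$, relation \eqref{eq:approx} yields
\[
\delta(\CC_0)-\delta(\CC)\ge\M(\Psi\one_{F>0})-X^{-4}\gg\delta_k\ell^2\eta ,
\]
where we used that $\delta_k\eta\gg X^{-2}$. As $\delta(\CC_0)\le\delta_k$ and $\CC\in\mathscr C_{k+1}$ was arbitrary, Proposition \ref{prop:dec} follows.\qed

\section{Pairs with a small bracket}\label{sec:gw}

In this section and the next, $a/b$ denotes $\alpha/\beta$ in lowest terms whenever this ratio is rational. We use the following case of \cite[Theorem 1.1]{GW}. Let $1\le D\le\min(X,Y)$, and let $\CB_1\subset[X,2X]$ and $\CB_2\subset[Y,2Y]$ be sets of integers. If a proportion $\rho$ of the pairs in $\CB_1\times\CB_2$ have greatest common divisor at least $D$, then
\begin{equation}\label{eq:GW}
|\CB_1||\CB_2|\ll\rho^{-3}XY/D^2 .
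\end{equation}
We need a weighted version. The inequality for a single prime in its proof is modeled on \cite[Lemma 2.1]{GW}.

\begin{lemma}\label{lem:GW}
Let $\CB_1\subset[X,2X]$ and $\CB_2\subset[Y,2Y]$ be finite sets of positive reals. Let $M>0$ and $u\ge1$, and let $\CP$ be a finite set of primes. Then, for an absolute constant $C_0$,
\[
\sum_{\substack{(\alpha,\beta)\in\CB_1\times\CB_2\\ ab\le M}}u^{\#\{p\in\CP:\,p\mid ab\}}\ll M^{1/3}\big(|\CB_1||\CB_2|\big)^{2/3}\prod_{p\in\CP}\Big(1+\frac{C_0u^3}p\Big).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, we may treat each class modulo $\mathbb Q_{>0}$ separately. After a dilation, we may assume that both sets consist of integers and that $D=\frac12\sqrt{XY/M}\ge1$. The condition $ab\le M$ implies $\gcd(\alpha,\beta)\ge2D$, so that either the sum is empty or $D\le\min(X,Y)$. The case $\CP=\emptyset$ now follows from \eqref{eq:GW}.

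We induct on $|\CP|$. Given $p\in\CP$, let $\CB_{1,i}$ and $\CB_{2,j}$ consist of the elements of $p$-adic valuation $i$ and $j$. Apply the inductive hypothesis to $p^{-i}\CB_{1,i}$ and $p^{-j}\CB_{2,j}$, with $Mp^{-|i-j|}$ in place of $M$. It then suffices to show that
\[
\sum_iA_iB_i+u\sum_{i\ne j}p^{-|i-j|/3}A_iB_j\le1+\frac{C_0u^3}p
\]
whenever $A_i,B_j\ge0$ and $\sum A_i^{3/2}=\sum B_j^{3/2}=1$.

Let $\max_iA_iB_i=A_{i_0}B_{i_0}=1-\tau$. The first sum is at most $(1-\tau)^{1/4}\sum(A_iB_i)^{3/4}\le1-\tau/4$. Since $A_{i_0},B_{i_0}\ge1-\tau$, both sequences have $\ell^2$ norm $O(\tau^{2/3})$ once the index $i_0$ is removed. By the Cauchy--Schwarz inequality, the second term is $O(up^{-1/3}\tau^{2/3})$. Maximizing over $\tau$ gives the claim.
\end{proof}

Given an integer $v\ge2$, we call $(\alpha,\beta)$ \emph{$v$-bad} if $[\alpha,\beta]\le e^{8v}$ and $ab$ has at least $32v/\log v$ prime factors in $(v,v^2]$.

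\begin{lemma}\label{lem:small}
Let $x\ge2$, and let $\alpha,\beta$ be independent random elements of finite sets $\CB_1,\CB_2\subset[x^{-3},x^3]$. Put $\mu=\lambda(\CB_1)\lambda(\CB_2)/(\log x)^2$. Then, for all $R>0$ and $v\ge2$,
\[
\P([\alpha,\beta]\le R)\ll R^{2/3}\mu^{-1/3}\quad\text{and}\quad\P((\alpha,\beta)\text{ is $v$-bad})\ll e^{-v}\mu^{-1/3}.
\]
\end{lemma}

\begin{proof}
Split both sets into $O(\log x)$ dyadic pieces. As $ab=[\alpha,\beta]^2\alpha\beta$, we may apply Lemma \ref{lem:GW} to each pair of pieces with $M=4R^2XY$. Summing by H\"older's inequality, we find that
\[
\E\big(\one_{[\alpha,\beta]\le R}\,u^{\#\{p\in\CP:\,p\mid ab\}}\big)\ll R^{2/3}\mu^{-1/3}\prod_{p\in\CP}(1+C_0u^3/p).
\]
The first estimate is the case $\CP=\emptyset$. For the second, take $R=e^{8v}$, $u=v^{1/4}$, and the primes in $(v,v^2]$. The probability is then $\ll\mu^{-1/3}\exp(16v/3-8v+O(v^{3/4}))$.
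\end{proof}

\section{The correlation estimate}\label{sec:corr}

We now prove Proposition \ref{prop:corr}. The first step is an overlap computation in the manner of \cite{PV} and \cite[Section 3]{KLL}. Write $R=[\alpha,\beta]$. If $R<\infty$, then $m\alpha-n\beta=j/R$ with $j=ma-nb$, and only $0<|j|<R$ can contribute to \eqref{eq:Cdef}. In particular, $C_\Psi=0$ if $R\le1$.

Suppose that $1<R<\infty$. Let
\[
w=\max\big(2,\lceil\tfrac18\log R\rceil\big),\qquad W=P(\min(w,z))\ll R^{1/4},\qquad E=\prod_{p\mid ab,\ p>w}\Big(1-\frac1p\Big)^{-1}.
\]
Define $g_\alpha$ like $f_\alpha$, but with $W$ in place of $P(z)$. We claim that
\begin{equation}\label{eq:desieve}
C_\Psi(\alpha,\beta)\le E\cdot G_\Psi\cdot\exp\Big(O\Big(\frac H{\log w}\Big)\Big),\quad\text{where}\quad G_\Psi=\frac{\M(\Psi g_\alpha g_\beta)}{\M(g_\alpha)\M(g_\beta)} .
\end{equation}

For fixed $j$, we have $(m,n)=(m_j+kb,n_j+ka)$ with $k\in\Z$. The integral of $\Psi$ over the corresponding overlap is a non-negative trigonometric polynomial in $k$, with frequencies $\xi b\alpha$. Whenever such a frequency is rational and its denominator has a prime factor above $w$, we select one such prime and omit it from the sieve. This can only increase \eqref{eq:Cdef}.

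By the Chinese remainder theorem, each remaining prime $p\in(w,z]$ now multiplies the average over $k$ by $1-\nu_j(p)/p$. Here $\nu_j(p)$ counts the classes $k\bmod p$ with $p\mid mn$. We have $\nu_j(p)\ge1$ always, and $\nu_j(p)=2$ if $p\nmid jab$. At most $H$ primes were omitted. Also, $j$ has at most $8w/\log w$ prime factors above $w$, because $|j|<e^{8w}$. Summing over $j$ proves \eqref{eq:desieve}.

If $R=\infty$, we put $g_\alpha=f_\alpha$, $W=P(z)$ and $E=1$, so that $C_\Psi=G_\Psi$. In both cases,
\[
\M(\Psi g_\alpha g_\beta)=\sum_\xi c_{-\xi}\sum_\sigma\hat g_\alpha(\sigma)\hat g_\beta(\xi-\sigma).
\]
For a given $\xi$, the $\sigma$ that contribute are congruent modulo $R/W$; there is at most one if $R=\infty$. By \eqref{eq:fourier}, we have $G_1\ll_r1$, and so $C_\Psi\le C_1\ll_rE$.

Let $v_0$ be a large integer and let $Q\ge e^{8v_0}$. Suppose that $\CX$ fails, so that $R>e^{8v_0}$. For each $\xi$, the terms other than one with least $|\sigma|$ contribute $O_r(W^2/R^2)$ to $G_\Psi$. For $\xi=0$, the remaining term gives $\M(\Psi)$. For $\xi\ne0$, it gives $O_r(v_0^{-1/2})$, unless $|\sigma|\le v_0$ and the denominators $q_1,q_2$ of $\alpha\sigma$ and $\beta(\xi-\sigma)$ are at most $v_0$. In that case, $\beta$ is $Q$-resonant if $\sigma=0$, and $\alpha$ is $(q_1q_2\xi,Q)$-linked to $\beta$ otherwise. Both are excluded, and hence $G_\Psi\le\M(\Psi)+O_{r,H}(v_0^{-1/2})$.

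It remains to bound $E$ when $R<\infty$. Let $B=\sum_{v\ge v_0}(\log v)\one_{(\alpha,\beta)\text{ is $v$-bad}}$. Let $v_1$ be the least integer $\ge\max(w,v_0)$ such that the pair is not $v$-bad for any $v\ge v_1$. Taking $v=v_1,v_1^2,v_1^4,\dots$, we see that $\sum_{p\mid ab,\,p>v_1}1/p\le64/\log v_1$. By Mertens' theorem, $E\ll\log v_0+B$ in all cases, and $E\le1+O(1/\log v_0+B)$ if $w\ge v_0$. Altogether,
\[
C_\Psi(\alpha,\beta)\le\M(\Psi)+O_{r,H}\big(1/\log v_0+B+\one_\CX\log v_0\big).
\]
Lemma \ref{lem:small} gives $\E B\ll\eta^{-2/3}e^{-v_0/2}$. Taking $v_0$ and then $Q$ large enough completes the proof.\qed

\section{Linked pairs}\label{sec:linked}

Let $Q,\eta,\xi$ and $\CB$ be as in Proposition \ref{prop:linked}. In this section, ``linked'' means $(\xi,Q)$-linked, and $\beta$ is a random element of $\CB$. We first show that few numbers can be linked to a large part of $\CB$.

\begin{lemma}\label{lem:T}
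Let $0<c<1$, and let $\CT$ be the set of $\tau\in(0,x^2]$ that are linked to $\beta$ with probability at least $c$. There is $L=L(c,Q,\eta)$ such that $\lambda(\CT)\le L\log x$ for all large $x$.
\end{lemma}

\begin{proof}
The set $\CT$ is finite and lies in $[1/Q,x^2]$. If $\xi=0$, the claim follows from Lemma \ref{lem:small}. So let $\xi\ne0$, and suppose that $\lambda(\CT)>L\log x$. Take $\eps=c/10$, $r=\eps/(3Q)$ and $z=x^4$. Then $\kappa(\CT)\gg_rL$ and $\kappa(\CB)\asymp_{r,\eta}1$.

We apply \eqref{eq:second} and Proposition \ref{prop:corr} with $\Psi=1$. Here $\CX$ is the event that the bracket is below a bound independent of $L$. By Lemma \ref{lem:small}, its probability is $O(L^{-1/3})$ whenever one of the two sets is $\CT$. So, given $\eps'>0$, for large $L$ and $x$ we have
\begin{gather*}
\M(F_\CB^2)\ll_{r,\eta}1,\qquad\M\big((F_\CT-\kappa(\CT))^2\big)\le\eps'\kappa(\CT)^2,\\
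\sum_{(\tau,\beta)\in\CT\times\CB\text{ not linked}}\M(f_\tau f_\beta)\le(1-c+\eps)\kappa(\CT)\kappa(\CB).
\end{gather*}

Let $Z=\{t:\|\xi t\|\le\eps\}$. If $\tau$ is linked to $\beta$ and $f_\tau(t)f_\beta(t)\ne0$, then $\|\sigma t\|\le Qr$ and $\|(\xi-\sigma)t\|\le2Qr$, so that $t\in Z$. Hence
\[
\M(\one_{\R\setminus Z}F_\CT F_\CB)\le(1-c+\eps)\kappa(\CT)\kappa(\CB).
\]
On the other hand, we may majorize $\one_Z(t)$ by $\chi(\xi t)$, where $\chi:\R/\Z\to[0,2]$ is a fixed trigonometric polynomial of mean at most $3\eps$. Then \eqref{eq:first} and \eqref{eq:res} give $\M(\one_ZF_\CB)\le4\eps\kappa(\CB)$ for large $x$. By the Cauchy--Schwarz inequality, if $\eps'$ is small enough, then
\[
\M(\one_{\R\setminus Z}F_\CT F_\CB)\ge(1-5\eps)\kappa(\CT)\kappa(\CB).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linked}]
Suppose that $\alpha$ is linked to $\beta$ with probability at least $c>0$, where $c$ is fixed and $x$ is large. Let $K$ be a large fixed integer. Let $\CP$ be the set of primes in $((\log x)^2,x^{1/K}]$, and put $S=\lambda(\CP)$, so that $S\to\infty$. Choose $k$ uniformly from $\{1,\dots,K\}$, and let $n$ be a product of $k$ independent random elements of $\CP$, independently of $\alpha$ and $\beta$. For any $\gamma$, the primitive set $\CB$ contains at most one term of a chain $\gamma p_1,\gamma p_1p_2,\dots$. Hence
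\begin{equation}\label{eq:LYM}
\P(\gamma n\in\CB)\le1/K\quad\text{for all }\gamma>0 .
\end{equation}

Put $\tau=n\alpha\le x^2$. Let $\Sigma(\tau,\beta)$ be the set of all $\sigma$ witnessing that $\tau$ is linked to $\beta$. It contains $\Sigma(\alpha,\beta)$, and it has at most $1+2Q/[\tau,\beta]$ elements. If $[\alpha,\beta]\ge x$, then $[\tau,\beta]\ge1$. Otherwise, the denominator $b$ of $\alpha/\beta$ is at most $x^2$, and so $\gcd(n,b)=1$ with probability $1-O(K/\log x)$. In that case $[\tau,\beta]=[\alpha,\beta]$. By Lemma \ref{lem:small}, there is thus $N=N(c,Q,\eta)$ such that, with probability at least $c/2$,
\[
\Sigma(\alpha,\beta)\ne\emptyset\quad\text{and}\quad|\Sigma(\tau,\beta)|\le N .
\]

Let $(\alpha',n')$ be a copy of $(\alpha,n)$ that is conditionally independent of it given $\tau$, with $\beta$ independent of both. By the pigeonhole principle and the Cauchy--Schwarz inequality, $\Sigma(\alpha,\beta)$ meets $\Sigma(\alpha',\beta)$ with probability at least $2c_1$, where $c_1=c^2/(8N^2)$.

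Write $n=sm$ and $n'=sm'$ with $s=\gcd(n,n')$. Then $\alpha=\gamma m'$ and $\alpha'=\gamma m$ for some real $\gamma$. If $\alpha\sigma$ and $\alpha'\sigma$ are integers, then so is $\gamma\sigma$. So $\gamma$ is linked to $\beta$ with probability at least $2c_1$. Let $\CT$ and $L$ be given by Lemma \ref{lem:T} with $c_1$ in place of $c$; note that $L$ does not depend on $K$. Then $\P(\gamma\in\CT)\ge c_1$, and $\gamma\in\CT$ implies $\tau\in\CT$.

Write $\P(\tau)$ for the probability of the value $\tau$, and similarly for the other variables. The values $\tau\in\CT$ with $\P(\tau)\le c_1/(2L\tau\log x)$ have total probability at most $c_1/2$. A quadruple $(\alpha,n,\alpha',n')$ has probability $\P(\alpha)\P(n)\P(\alpha')\P(n')/\P(\tau)$, and $\tau/(\alpha\alpha')=s/\gamma$. Therefore
\[
\frac{c_1}2\le\frac{2L\log x}{c_1\lambda(\CB)^2}\sum_{\gamma\in\CT}\frac1\gamma\sum_{n,n'}s\,\P(n)\P(n')\one_{\gamma m\in\CB}\one_{\gamma m'\in\CB}.
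\]
In the inner sum, the terms with $s=1$ contribute at most $K^{-2}$, by \eqref{eq:LYM}. Since $\P(s\mid n)\le(K/S)^{\Omega(s)}/s$, the other terms contribute at most
\[
\sum_{s>1}s\,\P(s\mid n)^2\le\sum_{j\ge1}(K^2/S)^j=o(1).
\]
We conclude that $c_1^2\eta^2\le4L^2(K^{-2}+o(1))$, which is false for large $K$.
\end{proof}

\section{Multiples of a thin set}\label{sec:thin}

We prove Proposition \ref{prop:thin}. Put $y=x^{1/D}$, and note that $S\ge1$. Let $n$ be a product of two independent random elements of $\CP$, so that $n=m$ with probability at most $2/(S^2m)$. We claim that every non-empty $\CB_0\subseteq\CB$ has an element $\beta$ with
\begin{equation}\label{eq:peel}
\P\big(\beta n\in(\CB_0\setminus\{\beta\})\CQ\big)\le\tfrac12 .
\end{equation}
Removing such a $\beta$ decreases $\lambda(\CB_0\CQ)$ by at least $S^2/(4\beta)$. So the proposition follows by removing the elements one at a time.

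Suppose that \eqref{eq:peel} fails for all $\beta\in\CB_0$. Let $d=2D$ and fix $\beta_0\in\CB_0$. We define a random walk $\beta_0,\beta_1,\dots,\beta_d$ in $\CB_0$ such that $\beta_i/\beta_0=a_i/b_i$ in lowest terms, with $i\le\Omega(a_i)=\Omega(b_i)\le2i$. Given $\beta_i$, draw a new independent copy of $n$. Call it \emph{good} if
\begin{enumerate}
\item $\beta_in=\beta'n'$ for some $\beta'\in\CB_0\setminus\{\beta_i\}$ and $n'\in\CQ$;
\item $\gcd(n,a_ib_i)=1$;
\item $\beta_iv/u\notin\CB$ whenever $v\mid n$, $v>1$, $u\mid a_i$ and $\Omega(u)\le2$.
\end{enumerate}
Condition (1) has probability more than $1/2$, and (2) fails with probability at most $8d/y$. By \eqref{eq:thin}, condition (3) fails with probability at most $3(2d+1)^2/(600D^2)\le1/8$. So $n$ is good with probability at least $1/4$.

If $n$ is not good, we stop. Otherwise we put $\beta_{i+1}=\beta'$, chosen by some fixed rule. Write $n/n'=v/u$ in lowest terms, so that $\Omega(u)=\Omega(v)\ge1$. By (3), $u\nmid a_i$. By (2), $a_{i+1}=a_iv/\gcd(a_i,u)$. Hence $\Omega(a_{i+1})>\Omega(a_i)$ and $a_{i+1}\mid a_in$.

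With probability at least $4^{-d}$, the walk makes all $d$ steps. In that case, $a_d$ divides the product of the $2d$ primes drawn, and $\Omega(a_d)\ge d$. For a given endpoint $\beta_d$, this has probability at most $(2d/y)^d=(2d)^dx^{-2}$. Summing over the endpoints gives $4^{-d}\le(2d)^d/x$, which is false for large $x$. This proves \eqref{eq:peel}, and it completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:chain}}

Call a set \emph{large} if $\limsup\Delta(x)>0$. If $\CA\cap\gamma\N$ is large for some $\gamma>0$, we are done by \cite{DE}: a large set of integers contains an infinite chain $h_1\mid h_2\mid\cdots$. So assume that there is no such $\gamma$.

It suffices to show that, for every large $\CA'\subseteq\CA$ and every $\eps\in(0,1]$, some $\alpha\in\CA'$ makes the set $\{\beta\in\CA':\operatorname{dist}(\beta,\alpha\Z)<\eps\}$ large. Indeed, we may then iterate inside that set. After dilating by $1/\eps$, we may take $\eps=1$. Fix $c\le1$ such that $\CA'$ is $c$-spaced, and fix $\eta$ with $0<\eta<\limsup\Delta_{\CA'}(x)$.

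Let $\delta_0$ be the infimum of $\delta(\CC)$ over finite sets $\CC\subset\CA'$, and suppose that $\delta_0>0$. Given a small $\rho>0$, choose $\CC$ with $\delta(\CC)\le\delta_0+\rho$. Choose a weight $\Psi$, a product of Fej\'er means, with $\M(|\Psi-\one_{\CU(\CC)}|)\le\rho$. Let $\CB=\CA'\cap[1,x]$, where $x$ is large and $\Delta_{\CA'}(x)\ge\eta$, and take $r=1/2$ and $z=x^4$.

By our assumption, the $Q$-resonant elements of $\CB$ have reciprocal sum $o(\log x)$ for each fixed $Q$. So \eqref{eq:first} gives $\M(\Psi F_\CB)\gg\delta_0\eta$. Relation \eqref{eq:second} and Proposition \ref{prop:corr}, both with the weight $1$, give $\M(F_\CB^2)\ll_{c,\eta}1$. By the Cauchy--Schwarz inequality, $\delta(\CC\cup\CB)\le\delta_0+2\rho-c'\delta_0^2$ for some $c'=c'(c,\eta)>0$. This is impossible for small $\rho$, and so $\delta_0=0$.

Now choose $\CC$ with $\delta(\CC)<c\eta/2$. If $\beta\in\CA'$ has distance at least $1$ from $\alpha\Z$ for all $\alpha\in\CC$, then $(\beta-c/2,\beta+c/2)\subset\CU(\CC)$. These intervals are disjoint, so such $\beta$ have upper density at most $\eta/2$. The other elements of $\CA'$ therefore form a large set. As $\CC$ is finite, some $\alpha\in\CC$ has the required property.\qed

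\section{Constructions of separated sets}

Both constructions dilate sets of integers with a fixed number of prime factors. These are the classical extremal examples for Behrend's bound (see \cite{ESS}).

\subsection{Proof of Theorem \ref{thm:converse}}
Let $u_j=\log\log x_j$ and $k_j=\lfloor3u_j/2\rfloor$, and put
\[
\theta_j=\frac{u_j^{k_j}}{k_j!\,\log x_j}\le(\log x_j)^{-1/10}.
\]
Let $\CB_j$ be the set of integers $b\in[\sqrt{x_j},x_j/2]$ with $\Omega(b)=k_j$, and let $\mathcal M_j$ be its set of positive multiples. We need two standard estimates. By the Sathe--Selberg theorem \cite[\S7.4]{MV}, $\#\{b\le Y:\Omega(b)=k_j\}\asymp\theta_jY$ for $\sqrt{x_j}\le Y\le x_j$. By Hal\'asz's bounds \cite[Chapter 0]{HT}, for $Y\ge\sqrt{x_j}$ only $O(\theta_jY)$ integers up to $Y$ have at least $k_j$ prime factors $\le x_j$, counted with multiplicity. Hence
\[
\lambda(\CB_j)\asymp\theta_j\log x_j\quad\text{and}\quad|\mathcal M_j\cap[1,Y]|\ll\theta_jY\quad(Y\ge1).
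\]
Let $L_j=\lceil4\eta_j\log x_j/\lambda(\CB_j)\rceil$. Then $\sum_jL_j\theta_j\ll\sum_j(\eta_j+\theta_j)$, which is as small as we like if $c$ is small.

For $j=1,2,\dots$ in turn, choose $\gamma_{j,1},\dots,\gamma_{j,L_j}$ independently and uniformly from $[1,2]$. For $b\in\CB_j$, keep the point $\gamma_{j,l}b$ if it has distance at least $1$ from $\gamma_{i,l'}\mathcal M_i$ for all $(i,l')\ne(j,l)$ with $i\le j$. This point is uniformly distributed in $[b,2b]$. So it is discarded with probability at most
\[
\sum_{i\le j}L_i\cdot\frac2b\,|\mathcal M_i\cap[1,2b+1]|\le\frac12 .
\]
We may thus fix the $\gamma_{j,l}$ so that the points kept at stage $j$ have reciprocal sum at least $L_j\lambda(\CB_j)/4\ge\eta_j\log x_j$.

Let $\CA$ be the set of all points kept. Two points with the same $(j,l)$ satisfy the separation condition, since $\CB_j$ is primitive and $\gamma_{j,l}\ge1$. Any other pair satisfies it by our rule, or because $\sqrt{x_{j+1}}\ge x_j+1$.\qed

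\subsection{Proof of Theorem \ref{thm:logloglog}}
We use many layers, each a dilated set of Farey fractions whose denominators are shifted by a tiny amount. The shift is invisible at the layer's own scale, but it makes room for the later layers.

Let $u=\log\log x$ and $J=\lfloor\sqrt u/10\rfloor$. For $1\le j\le J$, put
\[
u_j=\frac u2+2j\sqrt u,\quad y_j=\exp(e^{u_j}),\quad z_j=\exp(e^{u_j+\sqrt u}),\quad M_j=\frac1{10}\sqrt{\frac uj},
\]
and let $\vartheta_j\in[0,z_j^{-2}]$. Let $\CE_j$ be the set of coprime pairs of integers $(b,m)$ with $y_j\le b\le z_j$ and $M_j/2<m\le M_j$, and such that
\begin{equation}\label{eq:avoid}
\|b\vartheta_i\|\ge\frac1{50\sqrt{ij}}\quad\text{for all }i<j .
\end{equation}
Given integers $k_1,\dots,k_J$, we define
\[
\CA=\bigcup_{j\le J}\Big\{\frac{ub}{m+\vartheta_j}:(b,m)\in\CE_j,\ \Omega(b)=k_j\Big\}.
\]
The $j$-th layer lies in $[y_j,uz_j]$, so that $\CA\subset[\exp\sqrt{\log x},x/2]$.

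Let us check that $\CA$ is separated. Suppose that $|n\alpha-\beta|<1$, where $\alpha=ua/(m'+\vartheta_i)$ and $\beta=ub/(m+\vartheta_j)$ come from layers $i$ and $j$. Then $i\le j$. If $i<j$, we use $|\beta-ub/m|\le u/z_j<1/10$ and clear denominators to get
\[
|nam-bm'-b\vartheta_i|<\frac{1.1\,m(m'+\vartheta_i)}u\le\frac1{50\sqrt{ij}},
\]
contrary to \eqref{eq:avoid}. If $i=j$, then $na\le3b+1$, and
\[
|nam-bm'|<(M_j+1)^2/u+\vartheta_j|na-b|<1 .
\]
So $nam=bm'$. Since $\gcd(b,m)=1$, we have $m\mid m'$, and hence $m=m'$. Then $b=na$ and $\Omega(a)=\Omega(b)$, so that $a=b$. This also shows that different pairs give different points.

It remains to choose the parameters. Give $(b,m)$ the weight $m/(ub\log b)$. This is $\ll1/(\alpha\log\alpha)$ for the corresponding point $\alpha$. Without condition \eqref{eq:avoid}, the pairs of layer $j$ have total weight
\[
\asymp\frac1{\sqrt u}\sum_{M_j/2<m\le M_j}\phi(m)\asymp\frac{\sqrt u}j .
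\]
Tur\'an's inequality states that $\sum_{b\le Y}(\Omega(b)-\log\log Y)^2\ll Y\log\log Y$. By partial summation, there is thus an absolute constant $C_1$ such that half of this weight has $|\Omega(b)-u_j|\le C_1\sqrt u$.

Now choose each $\vartheta_i$ uniformly at random from $[0,z_i^{-2}]$. For $i<j$, we have $b\ge z_i^2$, so $b\vartheta_i$ is uniform on an interval of length at least $1$. Hence \eqref{eq:avoid} fails with probability at most $\sum_{i<j}4/(50\sqrt{ij})<1/2$. So, for some choice of the $\vartheta_i$, the pairs in the sets $\CE_j$ with $|\Omega(b)-u_j|\le C_1\sqrt u$ have total weight $\gg\sqrt u\log J$. In each layer there are $O(\sqrt u)$ possible values of $\Omega(b)$, and we let $k_j$ be the one of greatest weight. We obtain
\[
\sum_{\alpha\in\CA}\frac1{\alpha\log\alpha}\gg\log J\gg\log\log\log x .
\]

Lastly, we construct the infinite set. Suppose that a finite separated set $\CA_0\subset[3,\infty)$ has been chosen. The set of $t$ within $1/2$ of $\alpha\Z$ for every $\alpha\in\CA_0$ has positive density, by the pigeonhole principle. Its translate by $3/2$ lies in
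\[
U=\{t:\operatorname{dist}(t,\alpha\Z)\ge1\text{ for all }\alpha\in\CA_0\},
\]
so $U$ has a density $d_0>0$. Let $\CA$ be as above with $x$ large, and let $\rho$ be uniform in $[1,2]$. Each point of $\rho\CA$ lies in $U$ with probability at least $d_0/2$. So, for some $\rho$, the separated set $\CA_0\cup(\rho\CA\cap U)\subset[3,x]$ has Erd\H os sum $\gg d_0\log\log\log x$. This exceeds $\psi(x)\log\log\log x$ once $x$ is large enough. Repeating this step indefinitely completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{AKS} R. Ahlswede, L. H. Khachatrian and A. S\'ark\"ozy, \emph{On the density of primitive sets}, J. Number Theory 109 (2004), 319--361.
\bibitem{ABL} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang and T. Tao, \emph{Primitive sets and von Mangoldt chains: Erd\H os Problem \#1196 and beyond}, arXiv:2605.00301.
\bibitem{Be} F. Behrend, \emph{On sequences of numbers not divisible one by another}, J. London Math. Soc. 10 (1935), 42--44.
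\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.
\bibitem{DE} H. Davenport and P. Erd\H os, \emph{On sequences of positive integers}, Acta Arith. 2 (1936), 147--151.
\bibitem{Er35} P. Erd\H os, \emph{Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. 10 (1935), 126--128.
\bibitem{Er48} P. Erd\H os, \emph{On the density of some sequences of integers}, Bull. Amer. Math. Soc. 54 (1948), 685--692.
\bibitem{ESS} P. Erd\H os, A. S\'ark\"ozy and E. Szemer\'edi, \emph{On a theorem of Behrend}, J. Austral. Math. Soc. 7 (1967), 9--16.
\bibitem{GW} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin. Probab. Comput. 30 (2021), 922--929; arXiv:2012.02078.
\bibitem{Ha} J. A. Haight, \emph{On multiples of certain real sequences}, Acta Arith. 49 (1988), 303--306.
\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.
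\bibitem{KLL} D. Koukoulopoulos, Y. Lamzouri and J. D. Lichtman, \emph{Erd\H os's integer dilation approximation problem and GCD graphs}, arXiv:2502.09539.
\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. 192 (2020), 251--307.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.
\bibitem{PV} A. D. Pollington and R. C. Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika 37 (1990), 190--200.
\end{thebibliography}

\end{document}
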